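\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\intd}{\,\mathrm d}
\DeclareMathOperator{\var}{var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A three-point inequality for the centred maximal function]
{A three-point proof that the centred maximal function diminishes the variation of indicator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25; Secondary 26A45}
\keywords{Centred maximal function, variation, cases of equality}

\begin{abstract}
Bilz and Weigt showed that the centred Hardy--Littlewood maximal operator on the line does not increase the variation of an indicator function, and found all cases of equality.
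We obtain both statements at once from an inequality between three values of the maximal function.
The proof takes about a page and gives an explicit bound for the loss of variation.
We also shorten the proofs of their more general and discrete results.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This note compares the variation of a function $f\colon\R\to\R$ with that of its centred Hardy--Littlewood maximal function
\[
Mf(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f(y)|\intd y.
\]
For an interval $I$ we put
\[
\var_I(f)=\sup\Bigl\{\sum_{i=1}^k|f(x_i)-f(x_{i-1})| \Bigm| x_0<\dots<x_k \text{ in } I\Bigr\},
\]
and we omit the subscript when $I=\R$.

By a theorem of Kurka \cite{Kur15}, $\var(Mf)\le C\var(f)$ with an absolute constant $C$.
Whether one may take $C=1$ is not known, see \cite{CW26}.
Bilz and Weigt \cite{BW21} answered this question for indicator functions, and our aim is a simple proof of their theorem, including its second assertion.

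\begin{theorem}[{\cite[Theorem~1.1]{BW21}}]\label{t:ind}
If $f\colon\R\to\{0,1\}$ has bounded variation, then $\var(Mf)\le\var(f)$.
The two sides agree precisely when $f$ is constant or $\{f=1\}$ is a bounded interval of positive length.
\end{theorem}

The whole proof is in Sections~\ref{s:local} and~\ref{s:ind}.
In \cite{BW21} the theorem is deduced from the following extension, which we prove separately.

\begin{theorem}[{\cite[Theorem~1.2]{BW21}}]\label{t:gen}
If $f\colon\R\to[0,\infty)$ has bounded variation and $f(x)\in\{0,Mf(x)\}$ for almost every $x$, then $\var(Mf)\le\var(f)$.
The two sides agree precisely when either $f$ is constant, or $\{f>0\}$ is a bounded interval of positive length and every value $f(x)$ lies between the one-sided limits $f(x-)$ and $f(x+)$.
\end{theorem}

Regularity questions for maximal functions go back to Kinnunen \cite{Kin97} and, at the endpoint, to Haj\l asz and Onninen \cite{HO04}.
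For the uncentred operator on the line, Tanaka \cite{Tan02} obtained the constant $2$, and Aldaz and P\'erez L\'azaro \cite{AP07} the sharp constant~$1$.

The inequality in Theorem~\ref{t:ind} has since been reproved twice.
Hagelstein, Kosz and Stempak \cite{HKS24} strengthened it and extended it to step functions whose nonzero steps are separated by zeros.
Carneiro and Weigt \cite{CW26} found a short proof that works for every symmetric decreasing convolution kernel.
Neither of these proofs is accompanied by a description of the cases of equality, and neither paper recovers Theorem~\ref{t:gen}.

\subsection{Discrete setting}

For bounded $f\colon\Z\to[0,\infty)$, let $Mf(n)$ be the supremum of the averages of $f$ over the windows $\{n-r,\dots,n+r\}$ with $r\in\Z_{\ge0}$, and let $\var(f)=\sum_n|f(n+1)-f(n)|$.
The variation problem for this operator was posed in \cite{BCHP12}, and Temur \cite{Tem13} proved the counterpart of Kurka's theorem.
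We include a brief proof of the following result, which covers indicator functions in particular.

\begin{theorem}[{\cite[Theorem~1.5]{BW21}}]\label{t:Z}
If $f\colon\Z\to[0,\infty)$ has bounded variation and $f(n)\in\{0,Mf(n)\}$ for all $n$, then $\var(Mf)\le\var(f)$.
The two sides agree precisely when $f$ is constant or $\{f>0\}$ is a finite nonempty set of consecutive integers.
\end{theorem}

\subsection{Proof strategy}

Up to finitely many points, an indicator function of bounded variation divides the line into \emph{blocks}, where it is $1$, and \emph{gaps}, where it is $0$.
On the blocks $Mf=1$.
Crossing a bounded gap costs $f$ a variation of $2$, so, as in \cite{BW21}, the task is to show that it costs $Mf$ less.

\begin{proposition}\label{p:local}
Let $f\colon\R\to[0,1]$ be measurable.
\begin{enumerate}
\item Let $p<a<b<q$. If $f=0$ almost everywhere in $(a,b)$ and $f=1$ almost everywhere in $(p,a)\cup(b,q)$, then
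\[
\var_{(p,q)}(Mf)\le1+\frac{b-a}{q-p}<2.
\]
\item If $f=0$ almost everywhere in a closed half-line, then $Mf$ is monotone on that half-line and largest at its endpoint.
\end{enumerate}
\end{proposition}

Part (2) is \cite[Lemma~2.1]{BW21}, while the bound in part (1) appears to be new.
The next example shows that $Mf$ can oscillate inside a gap and that the bound can be attained.

\begin{example}
Let $1<c<3$ and let $f$ be the indicator function of $[-c,-1]\cup[1,c]$.
According to \cite[Example~1.6]{BW21}, $Mf(0)=(c-1)/c$ and $Mf(\pm c/3)=3(c-1)/(4c)$.
These three points, together with one point in each block, give $\var_{(-c,c)}(Mf)\ge1+1/c$.
\end{example}

To prove part (1) we normalise $(p,q)=(0,1)$ and show that a peak of $Mf$ at $x$, between lower values at $y$ and $z$, satisfies
\[
Mf(x)\le(1-y)Mf(y)+zMf(z).
\]
When we sum over the peaks, each valley receives total weight $1$, except the first and the last, which receive less.
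The unused weight makes the estimate strict.

Two ideas here are borrowed.
Summing with linear weights comes from Carneiro and Weigt \cite[Lemma~2.1]{CW26}.
They rescale the radius to show that
\begin{equation}\label{e:CW}
|Mf(y)-Mf(x)|\le yMf(y)-xMf(x),\qquad -1\le x<y\le1,
\end{equation}
when $f$ vanishes on $(-1,1)$.
Their weights vanish at the ends of the gap, and the resulting bound is not strict.
Moving the endpoints of an averaging interval at a peak comes from Hagelstein, Kosz and Stempak \cite[Lemma~3.1]{HKS24}.
Our observation is that such a move allows the weights to vanish at the far ends of the two neighbouring \emph{blocks} instead.

If one wants only the inequality in Theorem~\ref{t:ind}, then the proof in \cite{CW26} is about as short as ours.
The saving is in the full theorem, for which we need no further argument.
In \cite{BW21}, strictness comes from two auxiliary maximal functions, a gradient bound improved near the middle of the gap, a Riemann sum, and a lemma on the variation of a maximum.
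Our proof of Theorem~\ref{t:ind} uses none of these, and it does not use \eqref{e:CW}.

We prove Proposition~\ref{p:local} in Section~\ref{s:local} and Theorem~\ref{t:ind} in Section~\ref{s:ind}.
Sections~\ref{s:gen} and~\ref{s:Z} treat Theorems~\ref{t:gen} and~\ref{t:Z}.
There we do follow the approach behind \eqref{e:CW}, with all details supplied.

\subsection{Further remarks}

\subsubsection*{The loss of variation}
Let $f$ be the indicator function of a union of bounded open intervals $I_1,\dots,I_N$ with disjoint closures, listed from left to right, and let $H_k$ be the convex hull of $I_k\cup I_{k+1}$.
Keeping the explicit bound of Proposition~\ref{p:local} in Section~\ref{s:ind} gives
\[
\var(Mf)\le\var(f)-\sum_{k=1}^{N-1}\frac{|I_k|+|I_{k+1}|}{|H_k|}.
\]

\section{Proof of Proposition~\ref{p:local}}\label{s:local}

Write $u=Mf$.
We begin by sliding an interval.

\begin{lemma}\label{l:slide}
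Let $x<z$ and let $[s,t]$ be centred at $x$.
If $f=0$ almost everywhere in $(s,z)$, then the average of $f$ over $[s,t]$ is at most $u(z)$.
\end{lemma}

\begin{proof}
Translate the interval to the right by $z-x$. It loses only points of $[s,z]$.
\end{proof}

This lemma and its mirror image prove part (2).
For part (1), an affine change of variables lets us take $p=0$ and $q=1$.

\begin{lemma}\label{l:three}
If $a\le y<x<z\le b$ and $u(x)>\max(u(y),u(z))$, then
\[
u(x)\le(1-y)u(y)+zu(z).
\]
\end{lemma}

\begin{proof}
Take any interval centred at $x$ over which $f$ has average $A>\max(u(y),u(z))$.
By Lemma~\ref{l:slide} and its mirror image, this interval contains $[a,b]$.
Enlarge it continuously to its union with $[0,1]$.
Since $f=1$ almost everywhere on what is added, the average stays at least $A$, and so the centre never reaches $y$ or $z$.
We end with an interval $[s,t]\supseteq[0,1]$ whose centre $c$ lies in $(y,z)$.

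The interval $[s,2z-s]$ is centred at $z$ and contains $[s,t]$.
As $s\le0$, this gives
\[
u(z)\ge\frac{c-s}{z-s}\,A\ge\frac cz\,A,
\qquad\text{and symmetrically}\qquad
u(y)\ge\frac{1-c}{1-y}\,A.
\]
Hence $(1-y)u(y)+zu(z)\ge A$. Now take the supremum over $A$.
\end{proof}

Consider a finite increasing sequence in $(0,1)$ and the sum $\Sigma$ of the absolute increments of $u$ along it.
We may assume that it starts in $(0,a)$ and ends in $(b,1)$, where $u$ takes its maximal value $1$.
Delete, one at a time, any inner point whose value lies weakly between those of its two neighbours; this does not change $\Sigma$.
Unless $\Sigma=0$, the remaining inner points are alternately strict valleys $y_i$ and strict peaks $x_i$,
\[
y_0<x_1<y_1<\dots<x_n<y_n.
\]
They lie in $[a,b]$ because $u(y_0),u(y_n)<1$.
Summing Lemma~\ref{l:three} over the peaks, we obtain
\[
\Sigma=2+2\sum_{i=1}^nu(x_i)-2\sum_{i=0}^nu(y_i)
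\le2-2y_0u(y_0)-2(1-y_n)u(y_n).
\]
Averaging over $(0,2y_0)\supseteq(0,a)$ shows that $2y_0u(y_0)\ge a$, and in the same way $2(1-y_n)u(y_n)\ge1-b$.
Thus $\Sigma\le1+b-a$, which proves part (1).
\qed

\section{Proof of Theorem~\ref{t:ind}}\label{s:ind}

The function $f$ has finitely many discontinuities.
Ignoring finitely many points, we may therefore split $\R$ into finitely many alternating open blocks and gaps.
If $f$ is constant almost everywhere, then $Mf$ is constant and the theorem is clear.

Otherwise, choose in each block a point where $f=1$, and cut $\R$ at these points into closed pieces.
On a piece containing a bounded gap, the variation of $f$ is at least $2$ and that of $Mf$ is less than $2$, by Proposition~\ref{p:local}(1).
On a piece containing an unbounded gap, the variation of $f$ is at least $1$, while $Mf$ is monotone by Proposition~\ref{p:local}(2) and takes values in $[0,1]$.
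Any other piece lies in a block, where $Mf$ is constant.
Adding up gives $\var(Mf)\le\var(f)$.

Equality excludes bounded gaps, so it requires that there be a single block.
If this block is a half-line, then $Mf\ge1/2$ everywhere and $\var(Mf)\le1/2<\var(f)$.
If it is bounded, then $Mf$ tends to $0$ at $\pm\infty$ and $\var(Mf)=2$.
In that case $\var(f)=2$ exactly when $\{f=1\}$ is an interval.
\qed

\section{Proof of Theorem~\ref{t:gen}}\label{s:gen}

The theorem is evident if $f=0$ almost everywhere.
We exclude this case, so that $u=Mf$ is everywhere positive.

\subsection{Local variation bound}

Now $f$ need not be maximal next to a gap, and enlarging an interval may lower its average.
We use \eqref{e:CW} instead, proved by a formula with a free parameter that also yields strictness.
The fact that small radii are irrelevant near the middle of a gap is taken from \cite[Lemma~2.3]{BW21}.

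\begin{lemma}\label{l:gap}
If $f=0$ almost everywhere in a bounded interval $(a,b)$, then $\var_{[a,b]}(u)<u(a)+u(b)$.
\end{lemma}

\begin{proof}
We may assume that $(a,b)=(-1,1)$ and $f\le1$.
For $\lambda\ge1$ and $x>-\lambda$, writing the radius as $t(\lambda+x)$ gives
\[
(\lambda+x)u(x)=\sup_{t>0}\frac1{2t}\int_{(1-t)x-t\lambda}^{(1+t)x+t\lambda}f(y)\intd y.
\]
The terms with $t\ge1$ are nondecreasing in $x$, because the domain of integration grows.
If $\lambda=1$ and $x\le1$, then so are the terms with $t<1$, because their lower limit stays in $[-1,1]$.
Thus $(1+x)u(x)$ is nondecreasing on $[-1,1]$.
By reflection $(1-x)u(x)$ is nonincreasing there, and in particular $u\ge u(0)/2$ on $[-1,1]$.

Next let $\delta=u(0)/6$, $\lambda=1+\delta$ and $|x|\le\delta$.
The terms with $t<1$ come from radii below $1+2\delta$.
Since $f$ vanishes almost everywhere within distance $1-\delta$ of $x$, the corresponding averages are at most $3\delta/(1+2\delta)<u(x)$, and these terms can be omitted.
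So $(\lambda+x)u(x)$ is nondecreasing on $[-\delta,\delta]$, and by reflection $(\lambda-x)u(x)$ is nonincreasing there.

Each pair of monotonicity statements says that
\[
\lambda|u(y)-u(x)|\le yu(y)-xu(x)\qquad\text{for }x<y,
\]
with $\lambda=1$ on $[-1,1]$ and with $\lambda=1+\delta$ on $[-\delta,\delta]$.
Telescoping on $[0,\delta]$ and on $[\delta,1]$, we find
\[
\var_{[0,1]}(u)\le\frac{\delta u(\delta)}{1+\delta}+u(1)-\delta u(\delta)<u(1).
\]
The half $[-1,0]$ is symmetric.
\end{proof}

\subsection{Choice of representative}

Call $h\colon\R\to\R$ \emph{admissible} if $h(x)$ lies between $f(x-)$ and $f(x+)$, endpoints included, for every $x$.

\begin{lemma}\label{l:adm}
All admissible functions have the same variation $V$.
If $f$ is not admissible, then $\var(f)>V$.
\end{lemma}

\begin{proof}
Let $V$ be the supremum, over all $x_1<\dots<x_k$, of the variation of the finite sequence
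$f(x_1-),f(x_1+),\dots,f(x_k-),f(x_k+)$.
An admissible $h$ has the same one-sided limits as $f$, so $\var(h)\ge V$.
Inserting $h(x_i)$ between $f(x_i-)$ and $f(x_i+)$ leaves the variation of the sequence unchanged, so $\var(h)\le V$.
If $f(x)$ has distance $\eta>0$ from the interval between $f(x-)$ and $f(x+)$, include $x$ among the $x_i$ and insert $f(x)$.
This shows that $\var(f)\ge V+2\eta$.
\end{proof}

Let $S$ be the essential support of $f$, the complement of the largest open set on which $f=0$ almost everywhere.
Put $g=u$ on $S$ and $g=0$ elsewhere.
This is a variant of the representative used in \cite[Section~3.1]{BW21}.

\begin{lemma}\label{l:g}
The function $g$ is admissible.
At interior points $x$ of $S$ we have $f(x-)=u(x)=f(x+)$.
\end{lemma}

\begin{proof}
Outside $S$, both one-sided limits of $f$ vanish.
Let $x\in S$.
Small radii give $u(x)\ge(f(x-)+f(x+))/2$.
On at least one side of $x$, say the right, $f$ is positive on a set of positive measure in every one-sided neighbourhood.
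By hypothesis there are then points $x_j>x$ tending to $x$ with $f(x_j)=u(x_j)$.
As a supremum of continuous functions, $u$ is lower semi-continuous, so $u(x)\le f(x+)$.
This proves admissibility.
At an interior point of $S$ the argument applies on both sides, which gives the second claim.
\end{proof}

\subsection{Global variation bound}

We now call the components $G$ of $\R\setminus S$ gaps, and set
\[
d(G)=\var_{\overline G}(g)-\var_{\overline G}(u).
\]
The first term is the sum of the values of $u$ at the finite endpoints of $G$.
Hence $d(G)>0$ for a bounded gap, by Lemma~\ref{l:gap}, and $d(G)=\inf_Gu\ge0$ for an unbounded one, by Proposition~\ref{p:local}(2) applied to a multiple of $f$.

Replace $g$ by $u$ on one gap after another.
The step belonging to $G$ lowers the variation by $d(G)$, and the resulting functions converge pointwise to $u$.
The variation is lower semi-continuous under pointwise convergence, so Lemmas~\ref{l:adm} and~\ref{l:g} give
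\begin{equation}\label{e:chain}
\var(u)+\sum_Gd(G)\le\var(g)\le\var(f).
\end{equation}
The first inequality is an equality if there are finitely many gaps, and the second is one if and only if $f$ is admissible.

\subsection{Cases of equality}

Constant functions give equality.
If $f$ is admissible and $\{f>0\}$ is a bounded interval of positive length, then there are just two gaps, both unbounded, and $u$ tends to $0$ at $\pm\infty$.
So $\var(u)=\var(f)$ by \eqref{e:chain}.

Conversely, suppose that $\var(u)=\var(f)$.
Then $f$ is admissible and every $d(G)$ vanishes.
There is thus no bounded gap, and $S$ is an interval of positive length.
We have $f=0$ outside $S$, and by Lemma~\ref{l:g} the function $f=u>0$ is continuous in the interior of $S$.
If $S$ is bounded, we are done.

For unbounded $S$ we use that $f$ is concave in the interior of $S$, as in \cite[Lemma~3.6]{BW21}.
Indeed, suppose that $f$ dips below one of its chords, and let $x$ be the leftmost point at which it is furthest below that chord.
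Small centred averages at $x$ then exceed $f(x)=u(x)$, which is absurd.
If $S=\R$, then $f$ is concave and nonnegative, hence constant.
If $S$ is a half-line, say $[a,\infty)$, then $f$ is nondecreasing on $(a,\infty)$ for the same reason, and has a limit $L>0$ at infinity.
Large radii give $u\ge L/2$ everywhere, contradicting $d((-\infty,a))=0$.
\qed

\section{Discrete setting}\label{s:Z}

We prove Theorem~\ref{t:Z}.
Assume that $f$ is not identically zero, so that $u=Mf>0$.

Let $a<b$ be integers with $f(n)=0$ for $a<n<b$.
For $a\le n<b$, let $A$ be the average of $f$ over the window of radius $r$ about $n$.
If $r<n-a$, then shifting the window one step to the right loses only a zero, so $u(n+1)\ge A$.
If $r\ge n-a$, then adding two points on the right gives
\[
u(n+1)\ge\frac{r+1/2}{r+3/2}\,A\ge\frac{n-a+1/2}{n-a+3/2}\,A.
\]
Hence $(n-a+\frac12)u(n)$ is nondecreasing for $a\le n\le b$, and by reflection $(b-n+\frac12)u(n)$ is nonincreasing.
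These two sequences add up to $(b-a+1)u(n)$, so
\[
\sum_{n=a}^{b-1}|u(n+1)-u(n)|\le\frac{b-a}{b-a+1}\bigl(u(a)+u(b)\bigr).
\]

Across each finite maximal run of zeros of $f$, the variation of $u$ is therefore strictly smaller than that of $f$.
On an infinite run together with its neighbouring point, the shift shows that $u$ is monotone, and its variation falls short of that of $f$ by the infimum of $u$ over the run.
Since $u=f$ on $\{f>0\}$, it follows that $\var(u)\le\var(f)$.

Equality requires that $\{f>0\}$ consist of consecutive integers.
If this set is finite, then $u$ tends to $0$ at $\pm\infty$ and equality holds.
Otherwise, note that windows of radius $1$ give $2f(n)\ge f(n-1)+f(n+1)$ whenever $f(n)>0$.
If $\{f>0\}=\Z$, then $f$ is concave and nonnegative, hence constant.
If $\{f>0\}$ is a half-line, then concavity forces $f$ to have a positive limit along it.
In that case $\inf u>0$ and the inequality is strict.
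\qed

\end{document}
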